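\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{{\sc Lemma}}[section]
\newtheorem{proposition}[lemma]{{\sc Proposition}}
\newtheorem{theorem}[lemma]{{\sc Theorem}}
\numberwithin{equation}{section}
\def\BA{{\mathbb A}}
\def\BC{{\mathbb C}}
\def\BN{{\mathbb N}}
\def\BZ{{\mathbb Z}}
\def\CB{{\mathcal B}}
\def\CL{{\mathcal L}}
\def\GI{{\mathfrak I}}
\def\Gm{{\mathfrak m}}
\def\Gu{{\mathfrak u}}
\def\bd{{\mathbf d}}
\def\tX{{\widetilde X}}
\def\txi{{{}^t\xi}}
\def\End{\mathop{\rm End}\nolimits}

\begin{document}
\title[Differential operators at arbitrary roots of unity]
{Manin triples and differential operators on quantum groups at arbitrary roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B37, 20G42, 53D17}
\begin{abstract}
Let $D_z$ be the ring of differential operators on a quantized simply-connected simple group at a root of unity $z$ of any order.
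We show that the bracket induced on its Frobenius subalgebra is that of Semenov-Tyan-Shansky for Lusztig's dual group, and we determine the whole center of $D_z$ as a Poisson algebra.
The center need not lie in the Frobenius subalgebra: its spectrum is a finite quotient of a ramified covering of the Semenov-Tyan-Shansky variety.
We also find the degree of $D_z$ and, apart from a few small orders, its Azumaya locus.
\end{abstract}
\maketitle

\section{Introduction}
This paper determines the center of the ring of differential operators on a quantized algebraic group, together with its Poisson bracket, at every root of unity.

Fix a simply-connected simple algebraic group $G$ over $\BC$ with opposite Borel subgroups $B^\pm=HN^\pm$, root system $\Delta$, root lattice $Q$ and weight lattice $\Lambda$. Put
\[
K=\{(tx,t^{-1}y)\mid t\in H,\ x\in N^+,\ y\in N^-\}.
\]
Let $D_z=C_z\otimes U_z$ be the Heisenberg double of the quantized coordinate algebra and the De Concini-Procesi form of the quantized enveloping algebra, specialized at $q^{1/|\Lambda/Q|}=z$.
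Tanisaki \cite[Theorem 4.4]{T} proved that $\BC[G\times K]$ is a Poisson subalgebra of the center of $D_z$, with the bracket that Semenov-Tyan-Shansky \cite{STS} attaches to the Manin triple $(G\times G,\Delta G,K)$.
He assumes that the order of $z$ is odd, greater than $1$, prime to $|\Lambda/Q|$, and prime to $3$ in type $G_2$.
We remove all these assumptions and replace the subalgebra by the whole center.

Let $\zeta$ be the value of $q$, and for a root $\beta$ let $\ell_\beta$ be the order of $\zeta^{(\beta,\beta)}$.
The vectors $\ell_\beta\beta$ form a root system. Denote the corresponding groups by $G^\sharp$, $K^\sharp$, and give $X=G^\sharp\times K^\sharp$ the Semenov-Tyan-Shansky structure.
Its Poisson tensor degenerates along divisors $p_i=0$, one for each simple root $\alpha_i$.
Let $\tX\to X$ be the covering obtained by adjoining $\sqrt{p_i}$ whenever $\ell_i=\ell_{\alpha_i}$ is even.
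An explicit finite abelian group $\Gamma$ acts on $\tX$ (see Section \ref{sec:var}).

\begin{theorem}\label{thm:A}
Let $z$ be any root of unity.
\begin{itemize}
\item[(i)] There is an embedding $\Psi:\BC[X]\to D_z$ whose image commutes with $D_z$ up to explicit scalars. Up to an explicit bicharacter, $\Psi$ is multiplicative and carries the Semenov-Tyan-Shansky bracket to the bracket induced by the quantization.
\item[(ii)] The center of $D_z$ is isomorphic to $\BC[\tX]^\Gamma$ as a Poisson algebra.
\end{itemize}
\end{theorem}

The formulas for (i) are in Theorem \ref{thm:poisson}.
Under the hypotheses of \cite{T} we have $\tX=X\cong G\times K$ and $\Gamma=1$.
In general the covering cannot be omitted. For example, if $\Delta$ is simply-laced of rank at least $2$ and $4$ divides the order of $\zeta$, then some central elements lie outside $\Psi(\BC[X])$.

The description of the center leads to the following, where the lattices are those of \eqref{eq:lattices}.

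\begin{theorem}\label{thm:B}
The algebra $D_z$ is prime and finite over its center, and the largest dimension of a simple $D_z$-module is
\[
[\Lambda:\Lambda_1]\;[Q^\sharp:Q^\sharp_0]^{1/2}\prod_{\beta\in\Delta^+}\ell_\beta^2 .
\]
Let $Y^\circ\subset\tX/\Gamma$ be the set of free orbits on which no $p_i$ vanishes.
Then $D_z$ is Azumaya over $Y^\circ$. If $\ell_i\geq3$ for all $i$, then $Y^\circ$ is the whole Azumaya locus.
\end{theorem}

When $\ell_i\leq2$ we do not decide which points of the divisor $p_i=0$ are Azumaya.

For odd orders, the centers and Azumaya loci of the closely related moduli algebras were studied by Ganev-Jordan-Safronov \cite{GJS}, who leave even orders open; see also Baseilhac-Faitg-Roche \cite{BFR}.
At even orders the closest results concern one factor of $D_z$.
Tanisaki \cite{T2} described the center of $U_z$ as an algebra when the order of $\zeta^2$ exceeds the lacing number; a finite quotient of $K^\sharp$ already appears there.
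Losev-Tsymbaliuk-Vu \cite{LTV} treat the Poisson center of a modified ``even part'' of $U_z$, under a lower bound on the $\ell_i$.
Negron \cite{N} found the Tannakian center of the category of $C_z$-comodules at all roots of unity.
Centers of stated $SL_n$-skein algebras at even orders are studied by Karuo-Wang \cite{KW}.
We know of no earlier description of the center of $D_z$, or of its bracket, outside the hypotheses of \cite{T}.

Several of our tools are borrowed.
The maps $l^\pm$ come from \cite{FRT}, and their use at roots of unity from \cite{DL}.
The elements $\Theta_\nu$ are values of the usual quantum moment map (cf.\ \cite{STS}, \cite{GJS}).
The change of signs in Section \ref{ss:signs} is a variant of constructions in \cite[33.2]{L1}, \cite{KKO}, \cite{T2}, \cite{N}.
The use of the fiber at the identity together with Poisson orders follows \cite{GJS}.

Section 2 constructs $\tX$ and $\Gamma$, and Section 3 collects what we need about quantized algebras.
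The two parts of Theorem \ref{thm:A} are proved in Sections 4 and 5, and Theorem \ref{thm:B} in Section 6.

\section{Poisson varieties attached to a root of unity}\label{sec:var}
\subsection{The dual root system}
Let $\alpha_i,\varpi_i$ $(i\in I)$ be the simple roots and fundamental weights, and let short roots satisfy $(\beta,\beta)=2$.
Put $v=q^{1/|\Lambda/Q|}$ and $q_\beta=q^{(\beta,\beta)/2}$.
We write $\zeta^x$ and $\zeta_\beta$ for the values of $q^x$ and $q_\beta$ at $v=z$.
We have $\zeta_\beta^{\ell_\beta}=\pm1$, and the sign is $-$ if $\ell_\beta$ is even. Hence
\begin{equation}\label{eq:sign}
(-\zeta_\beta)^{\ell_\beta}=-\zeta_\beta^{\ell_\beta^2}.
\end{equation}
Set
\begin{equation}\label{eq:lattices}
\begin{aligned}
\Lambda^\sharp&=\textstyle\bigoplus_i\BZ\ell_i\varpi_i=\{\lambda\in\Lambda\mid\zeta^{2(\lambda,Q)}=1\},\\
Q^\sharp&=\textstyle\bigoplus_i\BZ\ell_i\alpha_i=\{\gamma\in Q\mid\zeta^{2(\gamma,\Lambda)}=1\},\\
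\Lambda_1&=\{\lambda\in\Lambda\mid\zeta^{(\lambda,\Lambda)}=1\},\qquad
Q^\sharp_0=\{\gamma\in Q^\sharp\mid\zeta^{(\gamma,Q^\sharp)}=1\}.
\end{aligned}
\end{equation}
Then $2Q^\sharp\subset\Lambda_1\subset\Lambda^\sharp$.
The root system $\Delta^\sharp=\{\ell_\beta\beta\}$ has weight lattice $\Lambda^\sharp$ and root lattice $Q^\sharp$.
Objects attached to it carry a $\sharp$. We keep the same form $(\,,\,)$ for them, so that $q^\sharp_{\ell_\beta\beta}=q_\beta^{\ell_\beta^2}$.

We will use the grading groups
\[
\CL=Q\times\Lambda\times\Lambda/(2Q+\Lambda_1),\qquad
\CL^\sharp=Q^\sharp\times\Lambda^\sharp\times\Lambda^\sharp/\Lambda_1
\]
and the obvious map $\CL^\sharp\to\CL$.
For $\bd=(\gamma,\omega,\kappa)\in\CL^\sharp$ and $\bd'=(\gamma',\omega',\kappa')\in\CL$ set
\begin{equation}\label{eq:theta}
\theta(\bd,\bd')=\zeta^{(\gamma,\gamma')+(\gamma,\omega')+(\omega,\gamma')+(\kappa,\omega')-(\omega,\kappa')}.
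\end{equation}
Each of the first three terms of the exponent contributes a sign.
The degree of a homogeneous element $x$ is written $|x|$.

\subsection{The covering}
In this subsection $H$, $B^\pm$, $N^\pm$ denote subgroups of $G^\sharp$.
We use the invariant form on the Lie algebra of $G^\sharp$ that induces $(\,,\,)$ on weights.
The Poisson structure of $X=G^\sharp\times K^\sharp$ is the pull-back of the Semenov-Tyan-Shansky structure of $G^\sharp\times G^\sharp$ along the \'etale map $(g,k)\mapsto(gk_1,gk_2)$; see \cite[Proposition 2.3]{T}.

A function $f\in\BC[X]$ has degree $(\gamma,\omega,\kappa)\in\CL^\sharp$ if
\begin{gather*}
f(tg,k)=(\gamma+\omega)(t)f(g,k),\qquad f(gt,t^{-1}kt)=\omega(t)f(g,k),\\
f(g,k(s,s^{-1}))=\kappa(s)f(g,k)
\end{gather*}
for all $t\in H$ and all $s\in H$ killed by $\Lambda_1$. Every degree occurs.

For dominant $\nu\in\Lambda^\sharp$ let $\chi_\nu\in\BC[G^\sharp]$ be the function with $\chi_\nu(ytx)=\nu(t)$ on $N^-HN^+$. Put
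\[
p_i(g,k)=(\ell_i\varpi_i)(t)^2\,\chi_{\ell_i\varpi_i}(gk_2k_1^{-1}g^{-1})\qquad(k=(tx,t^{-1}y)).
\]
It has degree $0$.
By \cite[Proposition 2.10]{T} the Poisson tensor is non-degenerate exactly where no $p_i$ vanishes.
Let $I_{\rm ev}$ be the set of $i$ with $\ell_i$ even, and define
\[
\BC[\tX]=\BC[X][r_i\mid i\in I_{\rm ev}]/(r_i^2-p_i).
\]

\begin{lemma}\label{lem:normal}
The variety $\tX$ is irreducible and normal. Each $p_i$ vanishes to order at most $2$ along any prime divisor of $\tX$.
\end{lemma}
\begin{proof}
The map $(g,k)\mapsto gk_2k_1^{-1}g^{-1}$ is smooth, being the composite of the \'etale map above with $(g_1,g_2)\mapsto g_2g_1^{-1}$.
It is onto, because every element of $G^\sharp$ is conjugate into $B^-$.
The $\chi_{\ell_i\varpi_i}$ are equations of distinct prime divisors of $G^\sharp$.
So the divisors of the $p_i$ are non-empty and reduced, and no two share a component.
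Hence the $p_i$ are independent modulo squares, $\tX$ is regular in codimension one, and the bound holds.
Since $\BC[\tX]$ is free over $\BC[X]$, it is Cohen-Macaulay, and so it is normal.
\end{proof}

The bracket extends uniquely to the function field of $\tX$, and it preserves $\BC[\tX]$ by \eqref{eq:logcan} below.
For $S\subset I_{\rm ev}$ put $r_S=\prod_{i\in S}r_i$.
If $f\in\BC[X]$ is homogeneous, we call $fr_S$ homogeneous of degree $|f|$.

Let $\bd'=(\sum_i\gamma'_i\alpha_i,\omega',\kappa')\in\CL$ act on $\BC[\tX]$ by
\[
f\mapsto\theta(|f|,\bd')f\quad(f\in\BC[X]),\qquad r_i\mapsto(-1)^{\gamma_i'}r_i .
\]
We define $\Gamma$ to be the resulting finite group of automorphisms, and regard its characters as characters of $\CL$.
For $\gamma\in Q^\sharp$ put $S(\gamma)=\{i\mid\zeta^{(\gamma,\alpha_i)}=-1\}$.
Then $S(\gamma)\subset I_{\rm ev}$ if and only if $\gamma\in Q_0^\sharp$, and \eqref{eq:theta} gives
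\begin{equation}\label{eq:inv}
\BC[\tX]^\Gamma=\bigoplus_{\gamma\in Q_0^\sharp,\ \omega\in\Lambda_1}\BC[X]_{(\gamma,\omega,-\gamma)}\,r_{S(\gamma)}.
\end{equation}
If $\Delta$ is simply-laced and $4$ divides the order of $\zeta$, then $Q_0^\sharp=Q^\sharp$ and $S(\ell_i\alpha_i)$ is the set of neighbors of $i$. This is the example of the Introduction.

\section{Quantized algebras}
\subsection{Integral forms}\label{ss:forms}
Our conventions are those of \cite[\S3]{T}.
The algebra $U$ over $\BC(v)$ has generators $E_i,F_i,K_\lambda$ $(\lambda\in\Lambda)$, with
\[
\Delta(E_i)=E_i\otimes1+K_{\alpha_i}\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes K_{-\alpha_i}+1\otimes F_i,
\]
and $\tau:U^{\geq0}\times U^{\leq0}\to\BC(v)$ is the Drinfeld pairing.
The Hopf algebra $C$ consists of the matrix coefficients of finite-dimensional weight modules.
It is a bimodule by $\langle u'\cdot c\cdot u'',u\rangle=\langle c,u''uu'\rangle$.
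We say that $c$ has left weight $\lambda$ and right weight $\mu$ if $c\cdot K_\nu=q^{(\nu,\lambda)}c$ and $K_\nu\cdot c=q^{(\nu,\mu)}c$ for all $\nu$.

The product of $D=C\otimes U$ is given by $uc=\sum(u_{(0)}\cdot c)u_{(1)}$.
The natural action of $D$ on $C$ is faithful. Indeed, if $\sum_jc_ju_j$ acts as zero, then for all $f\in C$
\[
\textstyle\sum_jc_j\langle f,u_j\rangle=\sum_j\sum c_j(u_j\cdot f_{(1)})S^{-1}(f_{(0)})=0 .
\]

The algebra $D$ is graded by $\CL$, and $D^\sharp$ by $\CL^\sharp$, as follows.
An element of $C$ with weights $\lambda,\mu$ has degree $(\lambda-\mu,\mu,0)$, and
\[
|E_i|=(-\alpha_i,\alpha_i,0),\qquad|F_i|=(\alpha_i,-\alpha_i,\alpha_i),\qquad|K_\lambda|=(0,0,\lambda).
\]
The first coordinate will be called the $Q$-degree.

Let $E_\beta,F_\beta$ be the root vectors for the ordering $\beta_1,\dots,\beta_N$ of $\Delta^+$ given by a reduced expression of the longest element.
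Put $A_\beta=(q_\beta-q_\beta^{-1})E_\beta$ and $B_\beta=(q_\beta-q_\beta^{-1})F_\beta$.
For $m\in\BN^N$ write $E^{(m)}=E_{\beta_N}^{(m_N)}\cdots E_{\beta_1}^{(m_1)}$, and define $F^{(m)},A^m,B^m$ likewise.
Put $|m|=\sum m_k\beta_k$ and $\ell m=(\ell_{\beta_k}m_k)_k$.

Let $\BA=\BA_z$ be the local ring of $\BC[v]$ at $z$, with uniformizer
\[
\hbar=q/\zeta-\zeta/q .
\]
A subscript $z$ means reduction modulo $\hbar$. We use the following known facts.
\begin{itemize}
\item[(a)] The elements $B^mK_\lambda A^n$ are a basis of a Hopf $\BA$-algebra $U_\BA$. The lattices $U_\BA^\pm$ are dual under $\tau$ to the divided power lattices (\cite{DP}, \cite[\S3.6]{T}).
\item[(b)] Lusztig's modified form $\dot U_\BA$ has the basis $F^{(m)}1_\mu E^{(n)}$. The elements of $C$ that are integral on it form a Hopf algebra $C_\BA$. The algebra $C_z$ is the span of the matrix coefficients of finite-dimensional unital $\dot U_z$-modules, and it separates the points of $\dot U_z$ (\cite[Chapters 29, 31]{L1}, \cite{L2}).
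\end{itemize}
We set $D_\BA=C_\BA\otimes U_\BA$.

Let $c(m,\mu,n)$ be the functionals dual to the basis in (b), and put $\chi_\mu=c(0,\mu,0)$. For dominant $\mu$ we have $\chi_\mu\in C_\BA$.
If $m$ is fixed and $\mu$ is sufficiently dominant, then $c(m,\mu,0)$ and $c(0,\mu,m)$ also lie in $C_\BA$.
They are matrix coefficients of the left and right Weyl modules of highest weight $\mu$, which then agree with the Verma modules in weight $\mu-|m|$.

\subsection{The $R$-matrix}
Let $\Pi$ act by $q^{-(\mu,\mu')}$ on a tensor product of vectors of weights $\mu,\mu'$. Set
\[
R=\sum_m\varrho_m(F^{(m)}\otimes E^{(m)})\,\Pi,\qquad
\varrho_m=\prod_kq_{\beta_k}^{m_k}\prod_{s=1}^{m_k}(q_{\beta_k}^{-2s}-1),
\]
and abbreviate $R=\sum R'\otimes R''$.
By \cite[Proposition 3.2]{T} this is the canonical element of $\tau$, and $\Delta(u)R=R\Delta^{\rm op}(u)$ \cite[Chapter 7]{J}.
We have $\varrho_mE^{(m)}=u_mA^m$ and $\varrho_mF^{(m)}=u_mB^m$ with the unit $u_m=\prod_k(-1)^{m_k}q_{\beta_k}^{-m_k(m_k-1)/2}$.

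For $a\in C_\BA$ of right weight $\mu$ define
\begin{equation}\label{eq:l}
\begin{aligned}
l^+(a)&=(a\otimes1)(R)=\textstyle\sum_m\langle a,F^{(m)}\rangle u_mA^mK_{-\mu},\\
l^-(a)&=(1\otimes a)(R)=\textstyle\sum_m\langle a,E^{(m)}\rangle u_mB^mK_{-\mu}.
\end{aligned}
\end{equation}
Then $\tau(l^+(a),\cdot)$ and $\tau(\cdot,l^-(a))$ are the restrictions of $a$ to $U^{\leq0}$ and $U^{\geq0}$.
Hence $l^+$ reverses products and preserves coproducts, while $l^-$ preserves products and reverses coproducts.
Taking $a=c(m,\mu,0)$ and $a=c(0,\mu,m)$, we see that $U_\BA^{\geq0}$ and $U_\BA^{\leq0}$ are obtained from $l^+(C_\BA)$ and $l^-(C_\BA)$ by inverting the elements $l^\pm(\chi_\mu)=K_{-\mu}$.

\begin{lemma}\label{lem:rel}
For $a,b\in C_\BA$ the following hold in $D_\BA$:
\begin{align*}
\textstyle\sum(R'\cdot a)(R''\cdot b)&=\textstyle\sum(b\cdot R'')(a\cdot R'),\\
\textstyle\sum l^+(R'\cdot a)\,l^-(b\cdot R'')&=\textstyle\sum l^-(R''\cdot b)\,l^+(a\cdot R'),\\
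l^+(a)\,b&=\textstyle\sum(R''\cdot b)\,l^+(a\cdot R'),\\
l^-(a)\,b&=\textstyle\sum(R'\cdot b)\,l^-(R''\cdot a).
\end{align*}
\end{lemma}
\begin{proof}
The first is $\Delta(u)R=R\Delta^{\rm op}(u)$ paired with $a\otimes b$.
The second is the relation of the Drinfeld double \cite{T3},
\[
\textstyle\sum x_{(0)}y_{(0)}\tau(x_{(1)},y_{(1)})=\sum\tau(x_{(0)},y_{(0)})y_{(1)}x_{(1)},
\]
for $x=l^+(a)$ and $y=l^-(b)$.
The last two restate the product of $D$.
\end{proof}

\subsection{Euler operators}
For dominant $\nu$, put $c=\chi_\nu$ and
\begin{equation}\label{eq:Theta}
\Theta_\nu=K_{2\nu}\sum S^{-1}(c_{(3)})c_{(0)}\,l^+(c_{(1)})l^-(c_{(2)})\in D_\BA .
\end{equation}

\begin{lemma}\label{lem:euler}
The element $\Theta_\nu$ has degree $0$, and it acts by $q^{-2(\nu,\gamma)}$ on elements of $C$ of $Q$-degree $\gamma$.
Moreover $\Theta_\nu\Theta_{\nu'}=\Theta_{\nu+\nu'}$, and $\Theta_\nu y=q^{-2(\nu,\gamma)}y\Theta_\nu$ for $y\in D$ of $Q$-degree $\gamma$.
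\end{lemma}
\begin{proof}
The operator $M=RR_{21}$ commutes with $\Delta(U)$, so
\[
M(1\otimes u)=\textstyle\sum(u_{(1)}\otimes u_{(2)})M(S^{-1}u_{(0)}\otimes1).
\]
Pair this with $c\otimes f$.
Since $c$ is a highest weight coefficient, $(c\otimes1)(M)=\sum l^+(c_{(0)})l^-(c_{(1)})=K_{-2\nu}$.
So the left side gives $\langle f\cdot K_{-2\nu},u\rangle$.
The right side gives the value at $u$ of $K_{-2\nu}\Theta_\nu$ applied to $f$. This proves the formula for the action.

By \eqref{eq:l}, the third coordinate of the degree of $l^+(c_{(1)})l^-(c_{(2)})$ is $-2$ times the right weight of $c_{(2)}$, which is congruent to $-2\nu$ modulo $2Q$.
Everything else follows from faithfulness.
\end{proof}

\subsection{Specialization to $1$}
By \cite[\S3.8]{T} we have $D_1^\sharp=\BC[X]$.
The identification $U_1^\sharp=\BC[K^\sharp]$ is defined there by means of $\tau$, and its definition gives $l^+(a)(k)=a(k_2)$ and $l^-(a)(k)=a(k_1^{-1})$.
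Hence the grading of $D_1^\sharp$ is the one in Section \ref{sec:var}, and \eqref{eq:Theta} shows that $\Theta^\sharp_{\ell_i\varpi_i}$ specializes to $p_i$.

\subsection{Change of signs}\label{ss:signs}
Choose a bicharacter $b:Q^\sharp\times\Lambda^\sharp\to\BC^\times$ such that $b(\alpha_i^\sharp,\alpha_j^\sharp)$ equals $\zeta^{(\alpha_i^\sharp,\alpha_j^\sharp)}$ for $i>j$ and $1$ for $i\leq j$.
On $Q^\sharp\times Q^\sharp$ it takes the values $\pm1$ and satisfies
\begin{equation}\label{eq:b}
b(\gamma,\gamma')b(\gamma',\gamma)=\zeta^{(\gamma,\gamma')}.
\end{equation}
For $\bd,\bd'\in\CL^\sharp$ put
\[
\sigma(\bd,\bd')=b(\gamma,\gamma'+\omega')^{-1}\,b(\gamma',\omega)^{-1}\,\zeta^{(\gamma',\omega)+(\kappa,\omega')}.
\]
Then $\sigma(\bd,\bd')/\sigma(\bd',\bd)=\theta(\bd,\bd')$.

\begin{proposition}\label{prop:twist}
There is a degree-preserving bijection $\psi:D^\sharp_{\BA_1}\to D^\sharp_{\BA_z}$, semilinear for $v\mapsto v/z$, such that
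\[
\psi(x)\psi(y)=\sigma(|x|,|y|)\,\psi(xy),\qquad\psi(\Theta^\sharp_\nu)=\Theta^\sharp_\nu .
\]
\end{proposition}
\begin{proof}
We omit $\sharp$ in this proof, so that $\zeta^{(Q,\Lambda)}\subset\{\pm1\}$ and $\zeta_i:=\zeta_{\alpha_i}=\pm1$.
A dagger marks objects defined with $zv$ in place of $v$.
The substitution $v\mapsto v/z$ identifies $D^\dagger_{\BA_1}$ with $D_{\BA_z}$, so we have to compare $D^\dagger_{\BA_1}$ with $D_{\BA_1}$.

Let $M$ be a finite-dimensional weight module over $U$. On its weight space $M_\mu$ put
\[
K^\dagger_\lambda=\zeta^{(\lambda,\mu)}K_\lambda,\quad
E_i^\dagger=b(\alpha_i,\mu)E_i,\quad
F_i^\dagger=\zeta_i\zeta^{(\alpha_i,\mu)}b(\alpha_i,\mu)^{-1}F_i .
\]
All relations of $U^\dagger$ except the Serre relations follow from \eqref{eq:b} and $[n]_{\zeta_iq_i}=\zeta_i^{n-1}[n]_{q_i}$.

For a word ${\bf i}=(i_1,\dots,i_n)$ let $s({\bf i})=\prod_{k<k'}b(\alpha_{i_k},\alpha_{i_{k'}})$.
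On $M_\mu$ the product $E^\dagger_{\bf i}$ equals $s({\bf i})E_{\bf i}$ times a constant depending only on $\mu$ and the weight of ${\bf i}$. The same holds for $F^\dagger_{\bf i}$.
Now $\tau(E_{\bf i},F_{\bf j})$ is $\prod_k(q_{i_k}^{-1}-q_{i_k})^{-1}$ times a sum over the permutations taking ${\bf i}$ to ${\bf j}$. Each summand is the product of $q^{(\alpha_{i_k},\alpha_{i_{k'}})}$ over the inversions $(k,k')$.
Replacing $v$ by $zv$ multiplies every summand by $s({\bf i})s({\bf j})$.
Since the Serre relations generate the radical of $\tau$, the rules $E^\dagger_{\bf i}\mapsto s({\bf i})E_{\bf i}$ and $F^\dagger_{\bf i}\mapsto s({\bf i})F_{\bf i}$ define linear isomorphisms $U^{\dagger\pm}\to U^\pm$.
They match the divided power lattices, and hence also the dual lattices $U^{\dagger\pm}_{\BA_1}$ and $U^\pm_{\BA_1}$.
In particular $M$ becomes a $U^\dagger$-module $M^\dagger$, and matrix coefficients identify $C^\dagger_{\BA_1}$ with $C_{\BA_1}$ as $\BA_1$-modules.

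Choose $J:\Lambda\times\Lambda\to\BC^\times$ with
\[
J(\mu,\mu')/J(\mu+\gamma,\mu'+\gamma')=\sigma\bigl((\gamma,\mu,0),(\gamma',\mu',0)\bigr).
\]
It may be prescribed freely on representatives of $(\Lambda/Q)^2$; the required cocycle identity is \eqref{eq:b}.
Applying $\Delta(E_i^\dagger)$ and $\Delta(F_i^\dagger)$ shows that multiplication by $J(\mu,\mu')$ on $M_\mu\otimes M'_{\mu'}$ is an isomorphism $M^\dagger\otimes M'^\dagger\to(M\otimes M')^\dagger$.
So the product of $c$ and $c'$ in $C^\dagger$ is $\sigma(|c|,|c'|)cc'$.

Let $t_\bd$ be the operator $c\mapsto\sigma(\bd,|c|)c$ on $C$.
By the above, the operators by which $C^\dagger_{\BA_1}$, $U^{\dagger\pm}_{\BA_1}$ and $K^\dagger_\lambda$ act on $C$ are spanned by the $x\circ t_{|x|}$, with $x$ homogeneous in $C_{\BA_1}$, in $U^\pm_{\BA_1}$, or equal to $K_\lambda$ respectively.
Both $D$ and $D^\dagger$ act faithfully, so $\psi(x)=x\circ t_{|x|}$ is the required bijection.
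The last assertion follows from Lemma \ref{lem:euler}, since $\zeta^{2(\nu,\gamma)}=1$.
\end{proof}

\subsection{The Frobenius morphism}
We use Lusztig's Frobenius morphism. It is a surjective algebra homomorphism $\xi:\dot U_z\to\dot U_z^\sharp$, compatible with comultiplication.
It sends $E_i^{(n)}1_\mu$ and $F_i^{(n)}1_\mu$ to $E_i^{(n/\ell_i)}1_\mu$ and $F_i^{(n/\ell_i)}1_\mu$ if $\ell_i\mid n$ and $\mu\in\Lambda^\sharp$, and to $0$ otherwise.
This is \cite[35.1.9, 35.1.10]{L1}, except when $\zeta^2$ has order $2$ in types $B,C,F,G$ or order $3$ in type $G_2$. For arbitrary order see \cite{Le} and \cite{N}.

The braid operator $T_i$ acts on a weight vector by a sum of terms $(-1)^bq_i^{b-ac}E_i^{(a)}F_i^{(b)}E_i^{(c)}$ \cite[Chapter 8]{J}.
On a module pulled back along $\xi$ only multiples of $\ell_i$ contribute, and by \eqref{eq:sign} the result is $T_i^\sharp$.
Since root vectors are conjugates of simple ones under these operators, we obtain
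\begin{equation}\label{eq:xiPBW}
\xi(F^{(\ell m)}1_\mu E^{(\ell n)})=F^{(m)}1_\mu E^{(n)}\qquad(\mu\in\Lambda^\sharp),
\end{equation}
and $\xi$ kills the other basis elements.
By \ref{ss:forms}(b), the transpose $\txi:C_z^\sharp\to C_z$ is an injective Hopf algebra homomorphism. Its image consists of the elements of $C_z$ that vanish on the kernel of $\xi$.

Define an injective linear map $\eta:U_z^\sharp\to U_z$ by
\[
\eta(u_m^\sharp u_n^\sharp\,B^mK_\lambda A^n)=u_{\ell m}u_{\ell n}\,B^{\ell m}K_\lambda A^{\ell n}.
\]
By \eqref{eq:l} and \eqref{eq:xiPBW} we have $\eta\circ l^\pm=l^\pm\circ\txi$. Hence $\eta$ is multiplicative on $U_z^{\sharp\,\geq0}$ and on $U_z^{\sharp\,\leq0}$. Finally, put
\[
\Phi=\txi\otimes\eta:D_z^\sharp\to D_z,\qquad\Psi=\Phi\circ\psi:\BC[X]\to D_z .
\]

\section{Poisson structure arising from the Frobenius morphism}
Let $x,y\in D_z^\sharp$ be homogeneous, and take homogeneous lifts $\tilde x,\tilde y\in D_\BA$ of $\Phi(x),\Phi(y)$. We define
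\begin{equation}\label{eq:bracket}
\{\Phi(x),\Phi(y)\}=\hbar^{-1}\bigl(\tilde x\tilde y-\theta(|x|,|y|)\tilde y\tilde x\bigr)\bmod\hbar .
\end{equation}
Lemma \ref{lem:comm} will show that this is defined and independent of the lifts.
For central elements it is the usual bracket. Lifts to $D^\sharp_\BA$ define $\{x,y\}\in D^\sharp_z$ in the same way.

\begin{theorem}\label{thm:poisson}
The map $\Psi$ is injective. For homogeneous $f,f'\in\BC[X]$ and $y\in D_z$ we have
\begin{align*}
\Psi(f)\Psi(f')&=\sigma(|f|,|f'|)\,\Psi(ff'),\\
\Psi(f)\,y&=\theta(|f|,|y|)\,y\,\Psi(f),\\
\{\Psi(f),\Psi(f')\}&=\sigma(|f|,|f'|)\,\Psi(\{f,f'\}),
\end{align*}
where $\{f,f'\}$ is the Semenov-Tyan-Shansky bracket.
\end{theorem}

\begin{lemma}\label{lem:comm}
The map $\Phi$ is an algebra homomorphism, and $\Phi(x)y=\theta(|x|,|y|)\,y\Phi(x)$ for homogeneous $x\in D_z^\sharp$, $y\in D_z$.
\end{lemma}
\begin{proof}
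Let $a,b\in C_\BA$ have left weights $\lambda,\lambda'$ and right weights $\mu,\mu'$.
Lemma \ref{lem:rel}, together with the images of its first formula under $l^\pm$, gives six relations
\begin{equation}\label{eq:six}
j(a)j'(b)-q^e\,j'(b)j(a)=\sum_{m\neq0}\varrho_mT_m\qquad(j,j'\in\{{\rm id},l^+,l^-\}).
\end{equation}
Here $T_m$ is a sum of at most two terms. Each is, up to sign, a power of $q$ times a product of $j(a_m)$ and $j'(b_m)$, where $a_m$ and $b_m$ arise from $a$ and $b$ by the left or right action of $E^{(m)}$ or $F^{(m)}$.
The powers of $q$ depend only on the four weights and $|m|$. The exponent $e$ is as follows.
\[
\begin{array}{c|c}
(j,j')&e\\ \hline
({\rm id},{\rm id}),\ (l^-,l^-)&(\mu,\mu')-(\lambda,\lambda')\\
(l^+,l^+)&(\lambda,\lambda')-(\mu,\mu')\\
(l^+,l^-)&(\mu,\lambda')-(\lambda,\mu')\\
(l^+,{\rm id})&-(\lambda,\mu')\\
(l^-,{\rm id})&-(\mu,\mu')
\end{array}
\]
Suppose that $a$ reduces to a non-zero element of $\txi(C_z^\sharp)$.
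If $m\notin\ell\BN^N$, then $\hbar$ divides $a_m$ by \eqref{eq:xiPBW}. If $0\neq m\in\ell\BN^N$, then $\hbar$ divides $\varrho_m$.
So the right side of \eqref{eq:six} vanishes in $D_z$.
With $\gamma=\lambda-\mu$, the degrees of $a$, $l^+(a)$, $l^-(a)$ are
\[
(\gamma,\mu,0),\qquad(\gamma,-\gamma,-\mu),\qquad(\gamma,-\gamma,\gamma-\mu).
\]
Substituting in \eqref{eq:theta} gives $\zeta^e=\theta(|j(a)|,|j'(b)|)$ in every case.
If instead $b$ reduces into $\txi(C_z^\sharp)$, the same argument applies and $\zeta^e=\theta(|j'(b)|,|j(a)|)^{-1}$.
The elements $j(a)$ and the inverses of the $l^+(\chi_\mu)$ are generators, so the commutation rule follows.

The same computation for $\Delta^\sharp$, for which all the orders $\ell_\beta$ equal $1$, shows that $D_z^\sharp$ obeys this rule too.
As $\Phi$ is multiplicative on $C_z^\sharp$, $U_z^{\sharp\,\leq0}$ and $U_z^{\sharp\,\geq0}$, it is a homomorphism.
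\end{proof}

\begin{lemma}\label{lem:first}
We have $\{\Phi(x),\Phi(y)\}=\Phi(\{x,y\})$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:cong}
\varrho_{\ell m}\equiv\varrho^\sharp_m\pmod{\hbar^2}.
\end{equation}
Both sides are divisible by $\hbar^2$ if $\sum m_k\geq2$.
Let $m$ be the unit vector belonging to $\beta$, and write $\ell=\ell_\beta$.
Using $\prod_{s=1}^{\ell-1}(1-\zeta_\beta^{-2s})=\ell$ and \eqref{eq:sign}, we get
\[
\varrho_{\ell m}\equiv(-\zeta_\beta)^\ell\,\ell\,(1-q_\beta^{-2\ell})
\equiv-\zeta_\beta^{\ell^2}(1-q_\beta^{-2\ell^2})\equiv\varrho_m^\sharp .
\]

Both brackets satisfy the Leibniz rule twisted by $\theta$.
So we may assume that $x=j(a^\sharp)$ and $y=j'(b^\sharp)$ with homogeneous $a^\sharp,b^\sharp\in C_z^\sharp$.
Choose homogeneous lifts $a,b\in C_\BA$ of $\txi(a^\sharp),\txi(b^\sharp)$, and compute \eqref{eq:bracket} from \eqref{eq:six}.
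For $m\notin\ell\BN^N$ both $a_m$ and $b_m$ are divisible by $\hbar$, so $T_m$ does not contribute.
For $m\neq0$ the coefficient $\varrho_{\ell m}$ is divisible by $\hbar$, and $T_{\ell m}$ reduces to $\Phi(T_m^\sharp)$ by \eqref{eq:xiPBW}.
The exponent $e$ is the same for $\Delta$ and $\Delta^\sharp$. Hence \eqref{eq:cong} gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
The substitution $v\mapsto v/z$ takes $q-q^{-1}$ to $\hbar$.
By Proposition \ref{prop:twist} and the two lemmas, the theorem holds with $\{f,f'\}$ replaced by the bracket $(xy-yx)/(q-q^{-1})$ of $D_1^\sharp$.

It remains to identify this bracket with that of Semenov-Tyan-Shansky.
Rescaling the form multiplies both by the same constant, so we may normalize the form on $\Delta^\sharp$ as in \cite{T}.
Apply Lemma \ref{lem:first} to this root system at a root of unity of large prime order $p$.
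There $\Phi$ is the central embedding of \cite{T}, and its source is $D_1^\sharp$ with $q^{p^2}$ in place of $q$.
The bracket of \cite{T} is defined by dividing by $p(q^p-q^{-p})$, which agrees with $q^{p^2}-q^{-p^2}$ to first order.
The identification is therefore \cite[Theorem 4.4]{T}.
\end{proof}

In particular, Lemma \ref{lem:euler} gives for $f\in\BC[X]$ of $Q$-degree $\gamma$
\begin{equation}\label{eq:logcan}
\{p_i,f\}=-(\ell_i\varpi_i,\gamma)\,p_if .
\end{equation}

\section{The center}
\subsection{Localization}\label{ss:loc}
The $\chi_\mu$ with $\mu\in\Lambda_1$ dominant are central in $D_z$ by Lemma \ref{lem:comm}.
Inverting them gives algebras $C^\circ$, $D^\circ$ and $D^{\sharp\circ}$.
As in \cite{DL}, consider the algebra homomorphism $c\mapsto\sum l^+(c_{(0)})\otimes l^-(c_{(1)})$ from $C_z$ to $(U_z^{\geq0})^{\rm op}\otimes U_z^{\leq0}$. It sends $c$ to
\[
\sum_{m,\mu,n}\langle c,F^{(m)}1_\mu E^{(n)}\rangle\,u_mu_n\,A^mK_{-\mu}\otimes B^nK_{|n|-\mu}.
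\]
So it is injective and takes $\chi_\mu$ to a unit, whence $D_z\subset D^\circ$.
The formula also shows that $c(m,\mu,0)c(0,\mu',n)$ is a non-zero multiple of $c(m,\mu+\mu',n)$.
Hence the $c(m,\mu,n)$ form a basis of $C^\circ$, and the elements
\begin{equation}\label{eq:basis}
c(m,\mu,n)\,B^{m'}K_\lambda A^{n'}
\end{equation}
form a basis of $D^\circ$.

The subalgebra $\Phi(D^{\sharp\circ})$ is spanned by those with $m,n,m',n'\in\ell\BN^N$ and $\mu,\lambda\in\Lambda^\sharp$.
By Lemma \ref{lem:comm} and the formula above, multiplying any basis element by one of these adds the indices, up to a non-zero scalar.
The description of the image of $\txi$ gives
\begin{equation}\label{eq:cap}
\Phi(D^{\sharp\circ})\cap D_z=\Psi(\BC[X]).
\end{equation}

Let $P$ be the sum of the components of $\Phi(D^{\sharp\circ})$ of degrees $(\gamma,\omega,0)\in\CL^\sharp$ with $\omega\in\Lambda_1$.
If $x\in P$ has $Q$-degree $\gamma$, then
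\begin{equation}\label{eq:normal}
xy=\vartheta_\gamma(y)\,x\qquad(y\in D^\circ),
\end{equation}
where $\vartheta_\gamma$ is the automorphism multiplying elements of degree $(\gamma',\omega',\kappa')$ by $\zeta^{(\gamma,\gamma'+\omega')}$.

Let $e_k\in\BN^N$ be the unit vectors. Take the $4N$ elements
\[
c(\ell e_k,0,0),\quad c(0,0,\ell e_k),\quad A^{\ell e_k},\quad B^{\ell e_k},
\]
and multiply each by a unit $\chi_\mu K_\lambda$ $(\mu,\lambda\in\Lambda^\sharp)$ so that its degree becomes $(\pm\ell_{\beta_k}\beta_k,0,0)$.
Add the central elements $\chi_\mu-1$ and $K_\mu-1$, with $\mu$ in a basis of $\Lambda_1$.
Call the resulting list $x_1,\dots,x_{2\dim G}$.
The algebra $P$ is a skew polynomial ring in the first $4N$ of them over the Laurent polynomial ring in the $\chi_\mu,K_\mu$ $(\mu\in\Lambda_1)$.

Let $\CB$ be the set of elements \eqref{eq:basis} whose $k$-th exponents are all less than $\ell_{\beta_k}$, with $\mu,\lambda$ in a set of representatives of $\Lambda/\Lambda_1$ containing $0$.
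Then $D^\circ$ is a free left $P$-module with basis $\CB\ni1$. Its rank is ${\sf n}^2$, where
\[
{\sf n}=[\Lambda:\Lambda_1]\prod_{\beta\in\Delta^+}\ell_\beta^2 .
\]
Put $\GI=\sum_ix_iD^\circ$, a two-sided ideal.
By freeness $\bigcap_k\GI^k=0$, and $\GI^k/\GI^{k+1}$ is free over $D^\circ/\GI$ on the ordered monomials $x^a$ of degree $k$.

\subsection{Expansion at the identity}
\begin{lemma}\label{lem:fiber}
The algebra $D^\circ/\GI$ is a matrix algebra of size ${\sf n}$.
For $\gamma\in Q^\sharp$ the automorphism $\vartheta_\gamma$ of $D^\circ/\GI$ is conjugation by an element of $Q$-degree $0$.
\end{lemma}
\begin{proof}
Let $\Gu$ be the quotient of $U_z$ by the radical of the Hopf pairing with $C_z$.
For $\mu\in\Lambda_1$ the element $\chi_\mu$ pairs with $U_z$ as the counit, so the pairing extends to $C^\circ$. We have
\[
\langle c(m,\mu,n),B^{m'}K_\lambda A^{n'}\rangle
=\delta_{mm'}\delta_{nn'}\,\zeta^{(\lambda,\mu)}\varrho_m\varrho_n/u_mu_n ,
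\]
and $\varrho_m$ is non-zero at $z$ exactly when $m_k<\ell_{\beta_k}$ for all $k$.
Hence $\dim\Gu={\sf n}$.
The surjection $D^\circ\to\Gu^*\otimes\Gu$ onto the Heisenberg double of $\Gu$ kills every $x_i$.
This double is $\End(\Gu^*)$ \cite[9.4.3]{Mo}, and it equals $D^\circ/\GI$ by comparing dimensions.
The operator $f\mapsto f\cdot K_\gamma$ on $\Gu^*$ preserves the $Q$-grading and induces $\vartheta_\gamma$.
\end{proof}

\begin{lemma}\label{lem:key}
Let $\gamma\in Q^\sharp$. If $x\in D^\circ$ has $Q$-degree $\gamma$ and satisfies \eqref{eq:normal}, then $x\in P$.
\end{lemma}
\begin{proof}
Expand $x$ in the basis $\CB$. The coefficient of $1$ has $Q$-degree $\gamma$, so it also satisfies \eqref{eq:normal}.
After subtracting it, we must show that $x=0$.

Otherwise $x\in\GI^k\setminus\GI^{k+1}$ for some $k$, and $x\equiv\sum_ax^aM_a$ modulo $\GI^{k+1}$.
The $M_a\in D^\circ/\GI$ lie in the span of $\CB\setminus\{1\}$.
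Let $\gamma_a$ be the $Q$-degree of $x^a$.
Then $M_a$ has $Q$-degree $\gamma-\gamma_a$, and $M_ay=\vartheta_{\gamma-\gamma_a}(y)M_a$ for all $y$.
By Lemma \ref{lem:fiber}, a non-zero element with the latter property has $Q$-degree $0$.
So $M_a\neq0$ forces $\gamma_a=\gamma$, and then $M_a$ is central, hence a scalar.
But the span of $\CB\setminus\{1\}$ contains no non-zero scalar.
\end{proof}

\subsection{Normal elements}
Since $\Phi$ is a homomorphism compatible with coproducts on $C_z^\sharp$ and with $l^\pm$, formula \eqref{eq:Theta} and Proposition \ref{prop:twist} give
\begin{equation}\label{eq:power}
\Theta_{\varpi_i}^{\ell_i}=\Phi(\Theta^\sharp_{\ell_i\varpi_i})=\Psi(p_i).
\end{equation}
Extend $\Psi$ to $\BC[\tX]$ by
\[
\Psi(fr_S)=\Psi(f)\prod_{i\in S}\Theta_{\varpi_i}^{\ell_i/2}.
\]
For $i\in I_{\rm ev}$ and $y$ of $Q$-degree $\sum\gamma'_j\alpha_j$, Lemma \ref{lem:euler} gives $\Psi(r_i)y=(-1)^{\gamma_i'}y\Psi(r_i)$.
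In particular $\Psi(r_i)$ commutes with $\Psi(\BC[X])$, so the product formula of Theorem \ref{thm:poisson} holds on $\BC[\tX]$.

If $f\neq0$ is homogeneous, some power of $\Psi(f)$ is a non-zero element of the domain $P$. So $\Psi(f)$ is not a zero divisor. The same holds for $\Theta_{\varpi_i}$.

For a character $\phi$ of $\Gamma$, let $\BC[\tX]_\phi$ be its eigenspace, and put
\[
N_\phi=\{x\in D_z\mid xy=\phi(|y|)\,yx\ \text{ for all homogeneous }y\}.
\]

\begin{proposition}\label{prop:normal}
The map $\Psi$ is a bijection from $\BC[\tX]_\phi$ onto $N_\phi$.
\end{proposition}
\begin{proof}
We have seen that $\Psi$ maps $\BC[\tX]_\phi$ into $N_\phi$.
For a homogeneous $fr_S\in\BC[\tX]_\phi$, the coordinates $\gamma,\omega$ of its degree determine $\kappa$ and $S$. So this map is injective.
As $N_\phi$ is graded, it suffices to show that its homogeneous elements are in the image.

First let $x\neq0$ be central of degree $(\gamma,\omega,\kappa)$. We let $x$ commute with three families of non-zero-divisors.
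The $K_\mu$ give $\omega\in\Lambda_1$.
The $\Theta_{\varpi_i}$ give $\gamma\in Q^\sharp$.
The elements $x_j$ of degree $(\pm\ell_i\alpha_i,0,0)$ then give $\gamma\in Q_0^\sharp$.
Hence $r_{S(\gamma)}$ is defined, and $x\Psi(r_{S(\gamma)})K_\gamma$ satisfies \eqref{eq:normal}.
By Lemma \ref{lem:key} and \eqref{eq:cap},
\begin{equation}\label{eq:step}
x\,\Psi(r_{S(\gamma)})=\Psi(f)\qquad\text{with }f\in\BC[X]_{(\gamma,\omega,-\gamma)} .
\end{equation}

Now let $0\neq x\in N_\phi$ be homogeneous.
Since $\Gamma$ acts faithfully on a domain, there is a homogeneous $w_1\neq0$ in $\BC[\tX]_{\phi^{-1}}$.
Applying \eqref{eq:step} to the central element $x\Psi(w_1)$, we get $x\Psi(w)=\Psi(f)$, where $w=w_1r_S$ and $f\in\BC[X]$ is homogeneous with the same character as $r_S$.

Put $k=2|\Gamma|$. Then $x^k$ is the square of a central element, so its $Q$-degree lies in $2Q^\sharp$, and \eqref{eq:step} gives $x^k=\Psi(f_1)$ with $f_1\in\BC[X]$.
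Taking $k$-th powers in $x\Psi(w)=\Psi(f)$ shows that $f^k$ is a scalar multiple of $f_1w^k$.
By Lemma \ref{lem:normal}, $f/w$ is regular on $\tX$. It is homogeneous and lies in $\BC[\tX]_\phi$.
Cancelling $\Psi(w)$, we find that $x$ is a multiple of $\Psi(f/w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Part (i) is Theorem \ref{thm:poisson}.
By Proposition \ref{prop:normal}, $\Psi$ maps $\BC[\tX]^\Gamma$ bijectively onto the center $Z$ of $D_z$.
The degrees occurring in \eqref{eq:inv} form a group on which $\theta=1$, so $\sigma$ is symmetric there.
A symmetric $2$-cocycle with values in $\BC^\times$ is a coboundary, say $\sigma(\bd,\bd')=h(\bd+\bd')/h(\bd)h(\bd')$.
Then $f\mapsto h(|f|)\Psi(f)$ is an algebra isomorphism $\BC[\tX]^\Gamma\to Z$.

By Theorem \ref{thm:poisson} it preserves brackets of elements of $\BC[X]^\Gamma$.
The square of a homogeneous invariant lies in $\BC[X]^\Gamma$, and $\{f^2,f'^2\}=4ff'\{f,f'\}$.
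Since $Z$ is a domain, all brackets are preserved.
\end{proof}

\section{The Azumaya locus}
We identify $Z$ with $\BC[\tX]^\Gamma$.

\begin{lemma}\label{lem:finite}
The algebra $D_z$ is prime, and it is a finite $Z$-module of rank ${\sf n}^2[Q^\sharp:Q_0^\sharp]$.
\end{lemma}
\begin{proof}
The graded ring of the $\GI$-adic filtration is an iterated skew polynomial ring over a matrix algebra, so it is prime. Hence $D^\circ$ and $D_z$ are prime.

Put $C'=\txi(C_z^\sharp)$. The algebra $\Psi(\BC[X])$ is finite over $Z$, and $U_z$ is finite over $\eta(U_z^\sharp)$.
So it is enough to show that $C_z$ is finite over $C'$.
By \ref{ss:loc} there is a finite-dimensional left $\dot U_z$-submodule $V\subset C_z$ such that every element of $C_z/C'V$ is killed by some central $\chi_\mu$.
Let $V'$ be a finite-dimensional $\dot U_z$-submodule of this quotient, and let ${\mathfrak a}\subset C'$ be its annihilator, a left ideal containing some $\chi_\mu$.
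For $u$ in Lusztig's form, $c\in C'$ and $w\in V'$ we have
\[
(u\cdot c)w=\textstyle\sum u_{(0)}\cdot\bigl(c\,(S(u_{(1)})\cdot w)\bigr).
\]
So ${\mathfrak a}$ is stable under the left action, that is, $\Delta({\mathfrak a})\subset{\mathfrak a}\otimes C'$.
For $c=\chi_\mu$ this gives $1=\sum S^{-1}(c_{(1)})c_{(0)}\in{\mathfrak a}$.
Thus $V'=0$ and $C_z=C'V$.

Let $Z_0$ be the part of $Z$ with $Q$-degree in $2Q^\sharp$. Its localization is the corresponding part of $P$.
Each coset of $2Q^\sharp$ contributes rank one over it.
So $P$ has rank $[Q^\sharp:2Q^\sharp]$, while $Z$ has rank $[Q_0^\sharp:2Q^\sharp]$ by \eqref{eq:inv}.
As $D^\circ$ has rank ${\sf n}^2$ over $P$, the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Lemma \ref{lem:finite} and standard PI theory, the largest dimension of a simple module is as stated, and the Azumaya locus is open and dense.
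The variety $Y^\circ$ is smooth, connected and symplectic, so it lies in one symplectic leaf.
Commutators in $D_\BA$ make $D_z$ a Poisson $Z$-order.
The fibers of a Poisson order at two points of a leaf are isomorphic \cite[Proposition 3.6, Theorem 4.2]{BG}.
As $Y^\circ$ meets the Azumaya locus, it is contained in it.

Conversely, let $\Gm$ be an Azumaya point, and let $x\in\tX$ lie over it.
Suppose that $x$ is fixed by some $t\neq1$ in $\Gamma$, and choose a character $\phi$ with $\phi(t)\neq1$.
The automorphism $y\mapsto\phi(|y|)y$ fixes $Z$, because $N_\phi$ contains a non-zero-divisor.
By the Skolem-Noether theorem it is inner on $(D_z)_\Gm$. So some $u\in N_\phi$ is invertible modulo $\Gm$.
By Proposition \ref{prop:normal}, $u$ is a sum of elements $\Psi(f)$ with $f\in\BC[\tX]_\phi$ homogeneous.
Each such $f$ vanishes at $x$, so $\Psi(f)$ is a nilpotent normal element of the simple algebra $D_z/\Gm D_z$, and is therefore zero there.
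This contradicts the invertibility of $u$. Hence the orbit of $x$ is free.

Finally suppose that $p_i\in\Gm$. Choose a prime ${\mathfrak q}\subset\Gm$ of height one containing $p_i$.
Then $(D_z)_{\mathfrak q}$ is Azumaya over the discrete valuation ring $Z_{\mathfrak q}$, so the two-sided ideal $\Theta_{\varpi_i}(D_z)_{\mathfrak q}$ is generated by a power of ${\mathfrak q}$.
By \eqref{eq:power}, the valuation of $p_i$ at ${\mathfrak q}$ is a positive multiple of $\ell_i$.
By Lemma \ref{lem:normal} it is at most $2$. Thus $\ell_i\leq2$, and the theorem is proved.
\end{proof}

\end{document}
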